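# Singularities of module varieties over canonical and tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobiński classified the canonical algebras whose module varieties are normal, or complete intersections, for all regular dimension vectors. We show that the same threshold governs rational, terminal and Du Bois singularities, and factoriality. We also bound the singular locus. For every dimension vector over a canonical, concealed-canonical or tilted algebra in characteristic zero, we prove that a point lying on only one irreducible component is a rational singularity. For irreducible module varieties of the expected dimension we construct a rational resolution in every characteristic, and over $\mathbb C$ we compute the minimal exponent.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $\Lambda=k\Delta/\langle R\rangle$, where $\Delta$ is an acyclic quiver, $R$ is a minimal set of relations, and $\operatorname{gl.dim}\Lambda\le 2$. The Euler form is
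$$\langle y,x\rangle=\sum_{i\in\Delta_0}y_ix_i-\sum_{\gamma\in\Delta_1}y_{s\gamma}x_{t\gamma}+\sum_{\rho\in R}y_{s\rho}x_{t\rho}.$$
The scheme $\operatorname{Rep}(d)$ of modules of dimension vector $d$ is defined by $\kappa(d)=\sum_\rho d_{s\rho}d_{t\rho}$ equations in the affine space $\mathbb A(d)$ of representations of $\Delta$. Its expected dimension is $a(d)=\dim\mathbb A(d)-\kappa(d)$. The module variety $\operatorname{mod}(d)$ is its reduction.

### Known results

Let $\Lambda$ be canonical of type $(m_1,\dots,m_n)$, $n\geq3$, and put
$$\varepsilon=\sum_{i=1}^n\frac1{m_i-1}-(2n-5).$$
Let $\mathbf R$ be the set of dimension vectors of regular modules, and let $h=(1,\dots,1)$. For $d\in\mathbf R$, let $p^d$ be the largest $p$ with $d-ph\in\mathbf R$. Extending [BS] and [BaS], Bobiński proved the following [B1, Theorems 1.1, 1.3, 1.5].

- For $d\in\mathbf R$, the variety $\operatorname{mod}(d)$ is normal if and only if it is irreducible.
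- It is a complete intersection for all $d\in\mathbf R$ if and only if $\varepsilon\ge0$.
- It is normal for all $d\in\mathbf R$ if and only if $\varepsilon>0$.
- It is normal for all $d\in\mathbf R$ with $p^d\ge1$ if and only if $\varepsilon\ge0$.

He later obtained the analogous classification for homogeneous modules [B2]. Distinguished components are known to be regular in codimension one: orbit closures of directing modules [B3], and closures of the sets of periodic modules over concealed-canonical algebras [BZ]. To my knowledge, normality and the complete intersection property are the strongest conclusions about singularities previously known in this generality.

### New results

A *rational resolution* of a variety $V$ is a projective birational morphism $\pi:\widetilde V\to V$ with $\widetilde V$ smooth and $R\pi_*\mathcal O_{\widetilde V}=\mathcal O_V$. In characteristic zero, one exists exactly when $V$ has rational singularities.

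**Theorem A.** *Let $\Lambda$ be canonical.*

1. *$\varepsilon>0$ if and only if, for all $d\in\mathbf R$, the variety $\operatorname{mod}(d)$ has terminal singularities and a rational resolution.*
2. *If $\operatorname{char}k=0$, then $\varepsilon\ge0$ if and only if $\operatorname{mod}(d)$ is a Du Bois complete intersection for all $d\in\mathbf R$.*
3. *$\varepsilon\ge0$ if and only if $k[\operatorname{mod}(d)]$ is a unique factorization domain for all $d\in\mathbf R$ with $p^d\ge1$.*
4. *Let $d\in\mathbf R$ and $p=p^d$. Assume that $\varepsilon>0$, or that $\varepsilon=0$ and $p\ge1$. Then $\operatorname{mod}(d)$ is terminal, has a rational resolution, and its singular locus has codimension at least $2p+3$. Over $\mathbb C$ it is $p$-rational and $(p+1)$-Du Bois. For $d=ph$ with $p\ge1$, it is neither $(p+1)$-rational nor $(p+2)$-Du Bois.*

The other two theorems apply whenever there are full subcategories $\mathcal X,\mathcal Y$ of $\Lambda$-modules, closed under direct sums and summands, with the following properties.

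- **(H1)** Every module is isomorphic to some $X\oplus Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.
- **(H2)** For $X\in\mathcal X$ and $Y\in\mathcal Y$ we have $\operatorname{pd}X\le1$, $\operatorname{id}Y\le1$, $\operatorname{Hom}(Y,X)=0$ and $\operatorname{Ext}^1(X,Y)=0$.
- **(H3)** Nonzero modules $X\in\mathcal X$ and $Y\in\mathcal Y$ never have the same dimension vector.

For a canonical algebra take $\mathcal X=\mathcal P$ and $\mathcal Y=\mathcal R\vee\mathcal Q$, as in [B1, 2.5]. Condition (H3) holds because $\langle-,h\rangle$ is positive on nonzero modules in $\mathcal X$ and nonpositive on $\mathcal Y$.

More generally, let $T$ be a tilting module over a hereditary algebra, or a tilting sheaf on a weighted projective line, with torsion pair $(\mathcal T,\mathcal F)$. Then $\operatorname{End}(T)^{\rm op}$ satisfies (H1) and (H2) with $\mathcal X=\mathcal T$ and $\mathcal Y=\mathcal F[1]$ [HRS]. It satisfies (H3) because a nonzero module or sheaf has nonzero Grothendieck class. So all tilted and all concealed-canonical algebras are included.

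**Theorem B.** *Assume (H1)–(H3), and let $d$ be any dimension vector.*

1. *For every $m\geq0$, the $m$-th jet scheme of $\operatorname{Rep}(d)$ has dimension $(m+1)\dim\operatorname{mod}(d)$.*
2. *Let $\operatorname{char}k=0$. For $M\in\operatorname{mod}(d)$ the following are equivalent: $M$ lies on only one irreducible component; $\operatorname{mod}(d)$ is normal at $M$; $\operatorname{mod}(d)$ has a rational singularity at $M$.*
3. *Let $\operatorname{char}k=0$. If all components through $M$ have the same dimension, then $\operatorname{mod}(d)$ is Du Bois at $M$.*

Thus, in characteristic zero, "normal if and only if irreducible" holds with no assumption on $d$ and with no complete intersection hypothesis.

**Theorem C.** *Assume (H1)–(H3). Let $Z\subset\operatorname{Rep}(d)$ be an irreducible $\operatorname{GL}(d)$-stable open subscheme of dimension $a(d)$. Put*
$$c(Z)=\min\{-\langle\underline{\dim}\,Y,\underline{\dim}\,X\rangle: X\in\mathcal X,\ Y\in\mathcal Y,\ X\oplus Y\in Z,\ \operatorname{Ext}^2(Y,X)\ne0\},$$
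*with $\min\emptyset=\infty$. Then $c(Z)\ge1$, and the following hold.*

1. *$Z$ is normal, has terminal singularities, and has a rational resolution.*
2. *The singular locus of $Z$ has codimension at least $2c(Z)+1$.*
3. *Over $\mathbb C$, the minimal exponent of $Z$ in $\mathbb A(d)$ is $\kappa(d)+c(Z)$. Hence $Z$ is $q$-Du Bois exactly for $q\le c(Z)$, and $q$-rational exactly for $q<c(Z)$.*

For example, Theorem C applies to all the normal varieties found in [B1] and [B2]. We make no claim about an individual component at the points where it meets another one.

The proofs rest on one observation. Along each stratum of Bobiński's stratification, the module scheme is smoothly equivalent to a scheme defined by equations that are *linear* in the directions normal to the stratum. This allows induction on the strata.

## 2. Linear charts

Assume (H1)–(H3). Let $\mathbf X,\mathbf Y$ be the monoids of dimension vectors of $\mathcal X,\mathcal Y$.

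By (H1) and (H2), $\mathcal X$ is closed under submodules and $\mathcal Y$ under quotients. By (H3), a module therefore lies in $\mathcal X$ exactly when it has no nonzero submodule with dimension vector in $\mathbf Y$. Having a submodule of a given dimension vector is a closed condition. So the modules in $\mathcal X$ form an open subscheme $\mathcal X(x)\subset\operatorname{Rep}(x)$. Dually, $\mathcal Y(y)\subset\operatorname{Rep}(y)$ is open.

We are therefore in the setting of [B1, 4.1], and we use two facts from that paper.

- The tangent space of $\operatorname{Rep}(d)$ at $M$ has dimension $a(d)+\dim\operatorname{Ext}^2(M,M)$. In particular, $\mathcal X(x)$ and $\mathcal Y(y)$ are smooth [B1, 3.2–3.3].
- For $x\in\mathbf X$ with $y=d-x\in\mathbf Y$, let $S(x)$ be the set of modules isomorphic to some $X\oplus Y$ with $X\in\mathcal X(x)$ and $Y\in\mathcal Y(y)$. These finitely many sets partition $\operatorname{mod}(d)$. Each is irreducible and constructible, of dimension $a(d)+\langle y,x\rangle$ [B1, 4.1].

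Let $B$ be a smooth irreducible affine variety and $A$ a $w\times v$ matrix of regular functions on $B$. Define the scheme
$$C(A)=\{(b,\varphi)\in B\times\mathbb A^v: A(b)\varphi=0\}.$$
We identify $B$ with its zero section. The scheme $C(A)$ is connected, and $\mathbb G_m$ acts on it by scaling $\varphi$.

**Proposition 2.1.** *Let $Z\subset\operatorname{Rep}(d)$ be a nonempty $\operatorname{GL}(d)$-stable open subscheme. The nonempty sets $Z\cap S(x)$ can be numbered $S_0,\dots,S_l$ so that each $Z_i=S_0\cup\dots\cup S_i$ is open, and the following holds. Every point of $S_i=Z\cap S(x)$ lies in the image of a smooth morphism $\mu:C(A)\to Z_i$ such that:*

1. *$\mu^{-1}(S_i)=B$ as sets;*
2. *the modules $\mu(b,\lambda\varphi)$ and $\mu(b,\varphi)$ are isomorphic for $\lambda\neq0$;*
3. *$v-w=c_i$, where $c_i:=-\langle d-x,x\rangle$.*

*Moreover, the open subscheme $Z_0$ is smooth.*

We call $\mu$ a *chart* for $S_i$. A version of Step 1 below, for reduced invariant subvarieties at a split extension, appears in [BZ, Section 3].

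*Proof.* **Step 1: smoothness.** Put $y=d-x$. Let $\mathcal E$ be the scheme of block triangular modules
$$\begin{pmatrix}X&E\\0&Y\end{pmatrix},\qquad X\in\mathcal X(x),\quad Y\in\mathcal Y(y).$$
We check by the lifting criterion that the action map $\operatorname{GL}(d)\times\mathcal E\to\operatorname{Rep}(d)$ is smooth.

Let $(\Gamma,\mathfrak m)$ be an Artinian local $k$-algebra with residue field $k$, and let $J\subset\mathfrak m$ be an ideal with $\mathfrak mJ=0$. Suppose given $M\in\operatorname{Rep}(d)(\Gamma)$ and a preimage of $M$ modulo $J$. Lift the group element and conjugate by its inverse. We may then assume that the lower left block $F$ of $M$ has entries in $J$.

Let $X,Y$ be the diagonal blocks modulo $\mathfrak m$. Since $\mathfrak mJ=0$, the lower left blocks of the equations $M_\rho=0$ say that $F$ is a $J$-valued cocycle for $\operatorname{Ext}^1(X,Y)$. This group vanishes. Hence $F_\gamma=Y_\gamma\eta_{s\gamma}-\eta_{t\gamma}X_\gamma$ for some matrices $\eta_i$ with entries in $J$. Conjugation by $\left(\begin{smallmatrix}1&0\\\eta&1\end{smallmatrix}\right)$ kills $F$ and is the identity modulo $J$. This gives the required lift.

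**Step 2: the cone.** Over $\operatorname{GL}(d)\times\mathcal X(x)\times\mathcal Y(y)$, the scheme $\operatorname{GL}(d)\times\mathcal E$ is defined by $w=\sum_\rho y_{s\rho}x_{t\rho}$ equations, which are linear in $E$. They vanish on the image of the bundle map
$$\partial:\eta\mapsto(X_\gamma\eta_{s\gamma}-\eta_{t\gamma}Y_\gamma)_\gamma,\qquad \eta\in\mathbb V:=\prod_i\operatorname{Hom}_k(k^{y_i},k^{x_i}).$$
This map is injective on every fibre, since its kernel there is $\operatorname{Hom}(Y,X)=0$.

Write the given point of $Z\cap S(x)$ as $g\cdot(X\oplus Y)$. Choose a connected affine neighbourhood $B'$ of $(g,X,Y)$ on which the direct sum stays in $Z$ and $\operatorname{im}\partial$ has a free complement. The rank of that complement is
$$v=\sum_\gamma y_{s\gamma}x_{t\gamma}-\sum_i y_ix_i.$$
Write $E=\partial\eta+\varphi$ with $\varphi$ in the complement. This identifies the part of $\operatorname{GL}(d)\times\mathcal E$ over $B'$ with a scheme $C(A)$ over $B=B'\times\mathbb V$. Let $\mu$ be the action map.

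Property (3) follows from the formulas for $v$ and $w$. The vector $\varphi$ represents the extension class, which gives (2). The open set $\mu^{-1}(Z)$ is $\mathbb G_m$-stable and contains $B$, so it is all of $C(A)$.

**Step 3: the order.** Let $0\to X\to M\to Y\to0$ be one of these extensions. Write $M=X'\oplus Y'$ as in (H1), with $M\in S(x')$. The map $Y'\to Y$ has kernel $K\subset X$ in $\mathcal X$ and cokernel $K'$ in $\mathcal Y$, and
$$x'-x=\underline{\dim}\,K'-\underline{\dim}\,K.$$
If $x'=x$, then $K=K'=0$ by (H3), so the extension splits. This proves (1).

By (H3), the monoid $\mathbf Y-\mathbf X$ contains no nonzero vector together with its negative. So the rule "$x'\preceq x$ if $x'-x\in\mathbf Y-\mathbf X$" defines a partial order. Number the strata compatibly with it. Charts for $S_i$ then have image in $Z_i$. Thus $Z_i$ is a union of images of smooth morphisms, and is open.

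Finally, a chart for $S_0$ satisfies $C(A)=B$ as sets. Then every $A(b)$ is injective, so $C(A)=B$ as schemes. Hence $Z_0$ is smooth. ∎

## 3. Jets and the proof of Theorem B

For $N\ge1$, let $L_N(V)$ be the scheme of $k[t]/(t^N)$-points of $V$, that is, its $(N-1)$-th jet scheme. Let $L_N(V,T)$ be the set of jets with base point in $T$.

The use of jets to detect rational singularities is due to Mustață [M1]. We need the following form, which has no complete intersection hypothesis [dFD, Corollary 5.4 and Theorem 7.7]. It is stated there over $\mathbb C$ and transfers to characteristic zero by the Lefschetz principle.

**Jet criterion.** *Let $V$ be reduced and equidimensional, in characteristic zero. If $\dim L_N(V)\le N\dim V$ for all $N$, then $V$ is Du Bois. If $\dim L_N(V,\operatorname{Sing}V)<N\dim V$ for all $N$, then $V$ is normal and has rational singularities.*

**Proposition 3.1.** *In the situation of Proposition 2.1, for all $N\geq1$ and all $i$,*
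$$\dim L_N(Z,S_i)\le\dim S_i+(N-1)\dim Z.$$
*Consequently $\dim L_N(Z)=N\dim Z$.*

*Proof.* We use induction on $N$. The case $N=1$ is trivial. Let $N\ge2$, and let $\mu:C=C(A)\to Z$ be a chart for $S_i$, of relative dimension $e$.

A point of $L_N(C,B)$ is a pair $(\beta,t\varphi')$, where $\beta\in L_N(B)$, $\varphi'\in(k[t]/t^{N-1})^v$, and
$$A(\beta)\varphi'\equiv0\pmod{t^{N-1}}.$$
Sending it to $(\beta\bmod t^{N-1},\varphi')$ defines a map to $L_{N-1}(C)$. Since $B$ is smooth, every fibre is an affine space of dimension $\dim B$. Hence
$$\dim L_N(C,B)=\dim B+\dim L_{N-1}(C).$$
Because $\mu$ is smooth and $B=\mu^{-1}(S_i)$, we also have
$$\begin{aligned}
\dim L_N(C,B)&=\dim L_N(Z,\mu(B))+Ne,\\
\dim B&=\dim S_i+e,\\
\dim L_{N-1}(C)&\le\dim L_{N-1}(Z)+(N-1)e.
\end{aligned}$$
Together these give $\dim L_N(Z,\mu(B))\le\dim S_i+\dim L_{N-1}(Z)$. Finitely many sets $\mu(B)$ cover $S_i$, so the inequality follows by induction.

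Taking the union of the strata gives $\dim L_N(Z)\le N\dim Z$. Jets of the smooth locus of $Z_{\rm red}$ give the opposite inequality. ∎

*Proof of Theorem B.* Part (1) is the case $Z=\operatorname{Rep}(d)$.

For the other parts, let $Z$ be the complement of the components that do not contain $M$. It is open and $\operatorname{GL}(d)$-stable. Since $L_N(Z_{\rm red})\subset L_N(Z)$, part (3) follows from Proposition 3.1 and the jet criterion.

If $M$ lies on only one component, then $Z$ is irreducible. The smooth open set $Z_0$ is dense, so $\operatorname{Sing}Z_{\rm red}$ lies in strata of dimension less than $\dim Z$. By Proposition 3.1 and the jet criterion, $Z_{\rm red}$ has rational singularities. Rational singularities are normal, and a normal point lies on only one component. This proves (2). ∎

## 4. Resolution and singular locus

In this section $k$ has any characteristic, and $Z$ is as in Theorem C. It is a local complete intersection, since it has the expected dimension. By the tangent space formula, $M=X\oplus Y$ is singular exactly when $\operatorname{Ext}^2(M,M)=\operatorname{Ext}^2(Y,X)$ is nonzero.

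The stratum $S_i$ has codimension $c_i$, and $Z_0$ is smooth and dense. Hence $c_i\ge1$ for $i\ge1$, and
$$c(Z)=\min\{c_i:S_i\cap\operatorname{Sing}Z\ne\emptyset\}\ge1.\tag{4.1}$$
A chart $C=C(A)$ for $S_i$ has pure dimension $\dim B+c_i=\dim B+v-w$. So its $w$ equations form a regular sequence on $B\times\mathbb A^v$.

### Proof of Theorem C(1)

Let $V$ be a local complete intersection with a chain of nowhere dense closed subsets $T_1\supset\dots\supset T_l$. Blow up $T_l$ with its reduced structure, replace the other $T_j$ by their strict transforms, and repeat. Call the result $\pi:\widetilde V\to V$. We call $V$, with its chain, *good* if:

- $\widetilde V$ is smooth and $R\pi_*\mathcal O_{\widetilde V}=\mathcal O_V$, so that $V$ is normal;
- every $\pi$-exceptional prime divisor has positive coefficient in $K_{\widetilde V/V}$.

A good $V$ is terminal. Indeed, $K_{\widetilde V/V}$ is effective, and divisors exceptional over the smooth variety $\widetilde V$ have positive discrepancy.

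The construction commutes with smooth base change. Goodness is therefore preserved by smooth pullback and can be checked on a smooth cover.

Give $Z_i$ the chain $T_j=Z_i\setminus Z_{j-1}$, $1\le j\le i$. We prove by induction that $Z_i$ is good. This is clear for $i=0$. For $i\ge1$ it suffices to treat a chart $C$ for $S_i$ with the pulled back chain. That chain consists of $\mathbb G_m$-stable sets and ends with $B$.

The map $C\setminus B\to Z_{i-1}$ is smooth, so $C\setminus B$ is good. Hence so is
$$P=(C\setminus B)/\mathbb G_m\subset B\times\mathbb P^{v-1},$$
and so is the total space $L$ of $\mathcal O_P(-1)$, each with its induced chain. Now $L$ is the blow-up of $C$ along $B$, and its chain consists of the strict transforms. Thus $\widetilde C=\widetilde L$, and it remains to study $L\to C$.

The following Koszul calculation is standard; see [Zh] for a general form. Let $\sigma$ be the blow-up of $B\times\mathbb A^v$ along $B$, with exceptional divisor $D$. The $w$ entries of $A\varphi$ pull back to sections of $\mathcal O(-D)$ that cut out $L$ in codimension $w$. So $\mathcal O_L$ has a Koszul resolution with terms
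$$\textstyle\bigwedge^j k^w\otimes\mathcal O(jD),\qquad0\le j\le w.$$
The inclusions $\mathcal O\subset\mathcal O(jD)$ map the pullback of the Koszul resolution of $\mathcal O_C$ into this complex.

For $1\le j\le v-1$, the sheaf $\mathcal O_{\mathbb P^{v-1}}(-j)$ has no cohomology. Hence $R\sigma_*\mathcal O(jD)=\mathcal O$ for $0\le j\le v-1$. Since $w=v-c_i\le v-1$, we obtain $R\sigma_*\mathcal O_L=\mathcal O_C$. This is the first condition for goodness of $C$.

In particular $C$ is normal. It is connected, so it is irreducible, and then so is $P$. Regard $P$ as the zero section of $L$. Adjunction gives
$$K_{L/C}=(v-1-w)P=(c_i-1)P.$$
Since $v>w$, the divisor $P$ maps onto $B$, which has codimension $c_i$ in $C$. So $P$ is exceptional exactly when its coefficient is positive.

Finally, $K_{\widetilde L/C}$ is the sum of the effective divisor $K_{\widetilde L/L}$ and the pullback of $(c_i-1)P$. A prime divisor of $\widetilde L$ that is exceptional over $C$ is either exceptional over $L$, or is the strict transform of $P$ with $c_i\ge2$. In both cases its coefficient is positive. Thus $C$ is good. ∎

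### Proof of Theorem C(2)

Let $T$ be a component of $\operatorname{Sing}Z$, and let $i$ be minimal with $T\cap Z_i\ne\emptyset$. Then $T\cap Z_i\subset S_i$. Take a chart $C$ at a point of $T\cap S_i$ that lies on no other component of $\operatorname{Sing}Z$.

Near a corresponding point of $B$, the set $\operatorname{Sing}C$ is contained in $B$. This set is $\mathbb G_m$-stable. After shrinking $B$, we may therefore assume that
$$\Sigma:=\operatorname{Sing}C=\mu^{-1}(T)\subset B.$$
Give $\Sigma$ its reduced structure. Choose $b\in\Sigma$ such that $A$ has constant rank on $\Sigma$ near $b$. By the Jacobian criterion at $(b,0)$, there is a row vector $\psi\ne0$ with $\psi A(b)=0$. Consider the linear map
$$\ker A(b)\to T_b^*B,\qquad\varphi\mapsto\psi\,(d_bA)\,\varphi.$$

This map is injective. For $\varphi\ne0$, the point $(b,\varphi)$ is a smooth point of the complete intersection $C$. So the function $\psi A\varphi$ has nonzero differential there, and this differential is $\psi(d_bA)\varphi$.

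Its image annihilates $T_b\Sigma$. To see this, extend $\varphi$ to a local section of the vector bundle $\ker(A|_\Sigma)$, differentiate $A\varphi=0$ along $\Sigma$, and multiply by $\psi$.

Therefore $\operatorname{codim}_B\Sigma\ge\dim\ker A(b)\ge v-w+1=c_i+1$. It follows that
$$\operatorname{codim}_ZT=c_i+\operatorname{codim}_B\Sigma\ge2c_i+1\ge2c(Z)+1.\qquad∎$$

## 5. The minimal exponent

Let $k=\mathbb C$. We write $\widetilde\alpha$ for the minimal exponent of a function or of a local complete intersection. We use the following results, in which $U$ is a smooth irreducible variety and $V\subset U$ is a local complete intersection of pure codimension $\kappa$.

- **(E1)** $\operatorname{lct}(U,V)=\min\{\widetilde\alpha(V),\kappa\}$. If $f_1,\dots,f_\kappa$ define $V$, then $\widetilde\alpha(V)$ is the minimal exponent of $\sum f_j\psi_j$ on $U\times(\mathbb A^\kappa\setminus0)$ [CDMO, Introduction and Theorem 1.1].
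- **(E2)** The number $\beta(V)=\widetilde\alpha(V)-\kappa$ is independent of the embedding and invariant under smooth surjective pullback. It is the minimum of its values on an open cover, and it is infinite exactly when $V$ is smooth [CDMO, Section 4].
- **(E3)** The local minimal exponent of a function does not increase on restriction to a smooth subvariety on which the function is not identically zero. It is unchanged on restriction to a general fibre of a smooth morphism [CDMO, Theorem 1.2].
- **(E4)** For arbitrary nonzero functions $f_1,\dots,f_v$ on $U$, the minimal exponent of $\sum f_j\varphi_j$ on $U\times\mathbb A^v$ is $\operatorname{lct}(f_1,\dots,f_v)$ [M2, Corollary 1.2].
- **(E5)** $V$ is $q$-Du Bois if and only if $\beta(V)\ge q$ [MP; CDMO]. It is $q$-rational if and only if $\beta(V)>q$ [CDM].

In (E4) it is enough that the $f_j$ are not all zero, by a linear change of the coordinates $\varphi$.

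**Lemma 5.1.** *Let $g=\sum_{j=1}^vf_j\varphi_j\neq0$ on $U\times\mathbb A^v$, and let $1\le s\le v$ be an integer. If $\widetilde\alpha(g|_{\varphi\ne0})\ge s$, then $\widetilde\alpha(g)\ge s$.*

*Proof.* Let $W$ be the common zero set of the $f_j$. If $W=\emptyset$, then $g$ defines a smooth hypersurface and there is nothing to prove.

We first show that $\operatorname{codim}W\ge s$. Suppose that $W$ has a component of codimension $z<s$. Near a general point $b$ of that component, the reduced set $W$ is defined by local coordinates $u_1,\dots,u_z$. There we can write $g=\sum_{i=1}^zu_i\ell_i$, with each $\ell_i$ linear in $\varphi$. Since $z<v$, all the $\ell_i$ vanish at some point $(b,\varphi)$ with $\varphi\ne0$.

Now $g$ is the restriction of $\sum_{i=1}^zu_i\xi_i$ to the graph $\xi=\ell$. The function $\sum u_i\xi_i$ has minimal exponent $z$ at the points where $u=\xi=0$. So (E3) gives $\widetilde\alpha_{(b,\varphi)}(g)\le z<s$, a contradiction.

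Next make a general linear change of the coordinates $\varphi$. Since $\operatorname{codim}W\ge s$, the functions $f_1,\dots,f_s$ then define a subscheme of pure codimension $s$. Also, $\sum_{j\le s}f_j\varphi_j$ has minimal exponent at least $s$ on $U\times(\mathbb A^s\setminus0)$. To see this, pull $g$ back along the smooth map
$$U\times(\mathbb A^s\setminus0)\times\operatorname{GL}_v\to U\times(\mathbb A^v\setminus0)$$
and apply (E3) to a general fibre over $\operatorname{GL}_v$.

By (E1), $\operatorname{lct}(f_1,\dots,f_s)=s$. By (E4), $\widetilde\alpha(g)=\operatorname{lct}(f_1,\dots,f_v)\ge s$. ∎

*Proof of Theorem C(3).* By (E5), it suffices to prove $\beta(Z)=c$, where $c=c(Z)$. We may assume that $Z$ is singular.

Let $C=C(A)$ be a singular chart for $S_i$. Its singular locus is closed and $\mathbb G_m$-stable, so it meets $B$. Hence $S_i$ meets $\operatorname{Sing}Z$, and $c_i\ge c$. Put $U=B\times(\mathbb A^w\setminus0)$, with second coordinate $\psi$, and set
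$$g=\psi A\varphi=\sum_{j=1}^vf_j\varphi_j,\qquad(f_1,\dots,f_v)=\psi A.$$
By (E1),
$$\widetilde\alpha(g)=w+\beta(C),\qquad\widetilde\alpha(g|_{\varphi\ne0})=w+\beta(C\setminus B).$$

*Upper bound.* Some $A(b)$ is not surjective, so the $f_j$ have a common zero on $U$. A proper ideal with $v$ generators has log canonical threshold at most $v$. By (E4), $\beta(Z)\le\beta(C)\le v-w=c_i$. Choosing a singular chart for a stratum that attains the minimum in (4.1) gives $\beta(Z)\le c$.

*Lower bound.* We show $\beta(Z_i)\ge c$ by induction, starting from the smooth scheme $Z_0$. It suffices to treat a singular chart $C$ for $S_i$. Since $C\setminus B$ is smooth over $Z_{i-1}$, we have $\beta(C\setminus B)\ge c$. Apply Lemma 5.1 with $s=w+c\le w+c_i=v$. It gives $\beta(C)\ge c$. ∎

## 6. Canonical algebras

Let $\Lambda$ be canonical. We recall notation from [B1, 2.4–2.6]. The quiver has a sink $\alpha$, a source $\omega$, and arms
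$$\alpha=(i,0)\leftarrow(i,1)\leftarrow\dots\leftarrow(i,m_i)=\omega\qquad(1\le i\le n).$$
There are $n-2$ relations, each a linear combination of the paths from $\omega$ to $\alpha$.

Let $e_\alpha$, $e_\omega$ and $e_{ij}$ for $0<j<m_i$ be the standard basis vectors. Define $e_{i,m_i}$ by $\sum_{j=1}^{m_i}e_{ij}=h$. The monoid $\mathbf R$ is generated by all the $e_{ij}$, and $\mathbf Y$ is generated by $\mathbf R$ and $e_\omega$. If $d=bh+\sum b_{ij}e_{ij}\in\mathbf R$ with arbitrary integer coefficients, then
$$p^d=b+\sum_i\min_jb_{ij}.\tag{6.1}$$
For $0\ne x\in\mathbf X$ we have
$$r:=x_\alpha-x_\omega\ge1,\qquad\delta_{ij}:=x_{i,j-1}-x_{i,j}\ge0,\qquad\sum_j\delta_{ij}=r.$$
The Euler form gives
$$\langle h,x\rangle=-r,\qquad\langle e_{ij},x\rangle=-\delta_{ij},\qquad\langle e_\omega,x\rangle=-x_\omega-2r+\sum_i(r-\delta_{i,m_i}).\tag{6.2}$$

Let $d\in\mathbf R$ and $0\ne x\in\mathbf X$ with $d-x\in\mathbf Y$, and put $\Phi(d,x)=-\langle d-x,x\rangle$. Bobiński proved that $\Phi\ge0$ if $\varepsilon\ge0$, with strict inequality if in addition $\varepsilon>0$ or $p^d\ge1$ [B1, Proposition 5.1]. We use his result to prove a stronger bound.

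**Proposition 6.1.** *If $\varepsilon>0$, or if $\varepsilon=0$ and $p^d\ge1$, then $\Phi(d,x)\ge p^d+1$.*

*Proof.* The case $p^d=0$ is Bobiński's. Assume $p=p^d\ge1$, and use induction on the sum of the coordinates of $d$. Write
$$y=d-x=qh+\sum_{i,j}q_{ij}e_{ij}+re_\omega$$
with nonnegative integer coefficients and $\min_jq_{ij}=0$ for each $i$. Put
$$J_i=\{j:q_{ij}>0\},\qquad\tau_i=\sum_{j\in J_i,\ j<m_i}\delta_{ij},\qquad\tau=\sum_i\tau_i.$$

**Case 1: some $\tau_i\ge2$.** Let $d'=d-\sum_{j\in J_i}e_{ij}$. Then $d'-x\in\mathbf Y$. Since $p\geq1$, we also have $d'\in\mathbf R$ and $p^{d'}\ge p-1$.

We have $\Phi(d',x)\ge p^{d'}$, by induction if $p^{d'}\ge1$ and by Bobiński's inequality otherwise. By (6.2),
$$\Phi(d,x)\ge\Phi(d',x)+\tau_i\ge p+1.$$

**Case 2: all $\tau_i\le1$.** Put $D_{ij}=\delta_{i1}+\dots+\delta_{ij}$ for $j<m_i$, and $D_{i,m_i}=0$. Comparing coordinates gives $x+re_\omega=x_\alpha h-\sum D_{ij}e_{ij}$. Hence
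$$d=(q+x_\alpha)h+\sum_{i,j}(q_{ij}-D_{ij})e_{ij}.$$
Let $u_i=\max_j(D_{ij}-q_{ij})$, which is nonnegative because some $q_{ij}$ vanishes. By (6.1),
$$\sum_iu_i=q+x_\omega+r-p.\tag{6.3}$$

If $j<m_i$ and $j\notin J_i$, then $D_{ij}\le u_i$. Applying this to the largest such $j$, if there is one, shows that the $\delta_{ij}$ with $j<m_i$ and $j\notin J_i$ have sum at most $u_i$. Thus $r-\delta_{i,m_i}\le u_i+\tau_i$. Now (6.2) and (6.3) give
$$\Phi(d,x)\ge qr+\tau+r\Big(x_\omega+2r-\sum_iu_i-\tau\Big)=\tau+r(r+p-\tau).$$
Equivalently,
$$\Phi(d,x)-(p+1)\ge(r-1)(r+p+1-\tau).$$

The condition $\varepsilon\ge0$ forces $n\le5$, so $\tau\le5$. The right side is therefore nonnegative unless $r=2$, $p=1$ and $\tau=n=5$.

In that remaining case, $\varepsilon\ge0$ forces every $m_i=2$. Then $\tau_i=1$ means that $\delta_{i1}=1$ and $q_{i1}\ge1$, so every $u_i=0$. But (6.3) gives $\sum u_i\ge r-p=1$. So this case does not occur. ∎

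*Proof of Theorem A.* We begin with (4). By [B1], $Z=\operatorname{Rep}(d)$ is irreducible of dimension $a(d)$. Theorem C applies, and in particular $Z$ is reduced, so $Z=\operatorname{mod}(d)$.

The stratum $S(0)=\mathcal Y(d)$ consists of smooth points. Proposition 6.1 therefore gives $c(Z)\ge p+1$. All the positive assertions of (4) now follow from Theorem C.

For sharpness, let $d=ph$ with $p\ge1$. The semisimple module of dimension vector $h$ is $S_\alpha\oplus Y_0$, where $S_\alpha\in\mathcal X$ is the simple module at $\alpha$ and $Y_0\in\mathcal Y$. Let $Y$ be the direct sum of $Y_0$ and a regular module of dimension vector $(p-1)h$. The simple module $S_\omega$ is a summand of $Y$, and $\operatorname{Ext}^2(S_\omega,S_\alpha)\ne0$. Hence
$$c(Z)\le-\langle ph-e_\alpha,e_\alpha\rangle=p+1.$$
So $c(Z)=p+1$, and Theorem C(3) completes the proof of (4).

In (1)–(3), the stated geometric property implies the condition on $\varepsilon$ by Bobiński's classification, since terminal varieties and factorial varieties are normal. We prove the converses.

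Part (1) follows from (4). For (2), if $\varepsilon\ge0$, then $\operatorname{mod}(d)$ is a complete intersection by [B1]. It is thus equidimensional, and it is Du Bois by Theorem B(3).

For (3), let $\varepsilon\ge0$ and $p^d\ge1$. By (4), $\operatorname{mod}(d)$ is a complete intersection whose singular locus has codimension at least $5$. A local complete intersection ring that is factorial in codimension at most $3$ is factorial [SGA2, XI, 3.14]. So $\operatorname{mod}(d)$ is locally factorial.

Give the matrix entries on the $i$-th arm the degree $(m_1\cdots m_n)/m_i$. The relations are homogeneous, so $k[\operatorname{mod}(d)]$ is a positively graded normal domain with degree zero part $k$. The class group of such a ring equals that of its localization at the homogeneous maximal ideal [F, Corollary 10.3]. It is therefore zero. ∎

The hypothesis $p^d\ge1$ in (3) is necessary, and the bound $2p+3$ in (4) is attained. In type $(2,2,2)$, the vector $e_{1,2}$ has $p=0$ and gives the quadric $\xi_1\eta_1+\xi_2\eta_2=0$. This quadric is not factorial, and its singular locus has codimension $3$. The vector $h$ has $p=1$ and gives $\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3=0$, whose singular locus has codimension $5$.
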